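\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{criterion}{Criterion}

\begin{document}

\title{The Randall-Sundrum Graviton Mass and the High Energy\\ Black Hole Cross-Section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Models with a warped extra dimension predict both massive gravitons and the production of black
holes in particle collisions. At high energy the mass $m_1$ of the lightest graviton resonance
controls the black hole cross-section, but this regime has only been treated by estimates. In this
note we prove that the cross-section for forming a closed outer trapped surface on the incoming
wavefronts of two massless partons on the TeV brane is
$(\pi/m_1^2)\,[\ln(s/s_0)-\frac52\ln\ln(s/s_0)+O(1)]^2$. The lower and upper bounds match.
The leading coefficient is twice that of the earlier trapped surface calculation and four times
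the geometric estimate. It equals the coefficient in Martin's unitarity bound on inelastic
cross-sections when the nearest $t$-channel singularity is at $m_1^2$.
\end{abstract}

\section{Theoretical Motivation}

In the model of Randall and Sundrum \cite{RS} the Standard Model lives on the TeV brane, which is
one end of a slice of five-dimensional anti-de Sitter (AdS) space. Gravity becomes strong there far
below the four-dimensional Planck mass. This leads to a tower of graviton resonances and, at higher
energy, to black holes. Black \cite{Black} summarized the expected LHC sensitivity to both. Those
projections have since been replaced by limits from data \cite{LHC}.

The black hole rates in ref.~\cite{Black} rest on the geometric estimate $\sigma\approx\pi R_s^2$,
with $R_s$ the Schwarzschild radius of a mass $\sqrt s$ \cite{geom}. The standard way to replace
this estimate by a calculation is to find a closed trapped surface in the colliding fields.
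Eardley and Giddings \cite{EG} did so in flat space, extending a construction of Penrose.
Yoshino and Rychkov \cite{YR} obtained $1.54\,\pi R_s^2$ numerically in five flat dimensions.
The method has also been applied in AdS space without branes \cite{AdS}.

The flat space results stop applying once the black hole is as large as the AdS radius.
Giddings \cite{Giddings} argued that the cross-section then grows as
\begin{equation}
\sigma\simeq \gamma\,\frac{\pi}{m_1^2}\,\ln^2 s .
\label{gamma}
\end{equation}
His estimate, based on the linearized field of a static mass, gives $\gamma=\frac14$. Its subleading
terms were worked out in ref.~\cite{DGS}. The closest work to ours is that of Kang and Nastase
\cite{KN}, who collided shock waves on the brane. They expanded in the distance from the brane, used
an approximate condition at nonzero impact parameter, and found
$b_{\max}\simeq(\sqrt2/m_1)\ln\sqrt s$. This gives $\gamma=\frac12$, the largest value for black
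hole formation that we know of.

We show that $\gamma=1$, and we determine the next term as well. The radius $m_1^{-1}\ln s$ is
already familiar as the distance at which the elastic eikonal phase becomes of order one
\cite{eikonal}. Our result is that trapped surfaces extend to the same radius at leading order.

\section{Collider Phenomenology}

We use units in which the AdS radius $\ell$, measured on the TeV brane, is one. The coordinates
transverse to the beam are $X=(x,y,\xi)$, with $|\xi|<1$ and orbifold symmetry $\xi\to-\xi$. Put
\begin{equation}
z=1-|\xi|,\qquad w=z^{-3},\qquad L=-\nabla\cdot(w\nabla),
\end{equation}
where $\nabla$ is the flat gradient in $X$. The TeV brane is at $z=1$. As in
refs.~\cite{Giddings,KN}, the Planck brane is moved to $z=0$.

The graviton masses $m_n$ are the positive zeros of the Bessel function $J_1$. The wave functions
\begin{equation}
\psi_n=z^2J_2(m_nz)/J_2(m_n)
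\end{equation}
are an orthonormal basis of the even functions of $\xi$, with weight $w$. We write
$m=m_1\approx3.83$ and $\psi=\psi_1$. The function $\psi$ increases with $z$ and is comparable to
$z^4$, and $d\psi/dz$ is comparable to $z^3$ near $z=0$.

Consider two massless partons on the brane with energies $E_1,E_2$, so that $s=4E_1E_2$. Their
transverse positions are $X_1=(0,0,0)$ and $X_2=(b,0,0)$. Outside the future of the collision the
exact metric consists of two shock waves \cite{Emparan,KN}:
\begin{equation}
ds^2=z^{-2}\left[-du\,dv+dX^2+\Phi_1\delta(u)\,du^2+\Phi_2\delta(v)\,dv^2\right],
\qquad L\Phi_i=16\pi G_5E_i\,\delta(X-X_i).
\label{metric}
\end{equation}

Following refs.~\cite{EG,AdS}, we consider surfaces made of the two sheets $\{u=0,\ v=-\Psi_1\}$ and
$\{v=0,\ u=-\Psi_2\}$ over a transverse domain $\Omega$. The $\Psi_i$ are positive in $\Omega$ and
vanish on $\partial\Omega$, where the sheets meet. Such a surface is outer trapped under two
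conditions.
\begin{itemize}
\item \emph{The sheets do not expand.} Behind the first shock, the first sheet lies at
$v=\Phi_1-\Psi_1$. Its outward null expansion is a positive multiple of $L(\Psi_1-\Phi_1)$, and
similarly for the second sheet. We therefore need $L\Psi_i\le L\Phi_i$.

\item \emph{The seam emits no diverging fan of rays.} Let $\nu$ be the outward normal of
$\partial\Omega$. The outgoing null normals to the seam are
$\nu+\lambda\partial_u+\lambda^{-1}\partial_v$ with $\lambda>0$. Such a ray can lie on the boundary
of the future of the surface only if its products with the tangents $-\nu-|\nabla\Psi_1|\partial_v$
and $-\nu-|\nabla\Psi_2|\partial_u$ are nonpositive. This means
$|\nabla\Psi_2|/2\le\lambda\le2/|\nabla\Psi_1|$. We therefore need
$|\nabla\Psi_1||\nabla\Psi_2|\ge4$.
\end{itemize}
Equality in both conditions gives the marginally trapped surfaces of ref.~\cite{EG}.

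Let $g_\Omega(X,X')$ be the Dirichlet Green function of $L$ in $\Omega$, extended by zero, and put
$g_i=g_\Omega(\cdot,X_i)$. By the maximum principle the first condition implies
$\Psi_i\le16\pi G_5E_i\,g_i$. The boundary gradients are largest when equality holds. A surface over
$\Omega$ thus exists exactly when
\begin{equation}
S\,|\nabla g_1|\,|\nabla g_2|\ge1\quad\text{on }\partial\Omega,
\qquad S=\frac{s}{s_0},\qquad \sqrt{s_0}=\frac{\ell^2}{4\pi G_5}.
\label{trap}
\end{equation}
In terms of the coupling $\kappa=k/\overline M_{Pl}$ used in graviton searches,
$8\pi G_5=\kappa^2\ell^3$ and $\sqrt{s_0}\approx0.52\,m_1/\kappa^2$.

We call $\Omega$ a \emph{trapping domain} if it is a bounded open set with $C^2$ boundary and closure
in $|\xi|<1$, is symmetric in $\xi$, contains $X_1$ and $X_2$, and satisfies equation \ref{trap}.
It is then connected, since every component must contain both sources. We define $\sigma(s)$ as the
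area of the set of impact parameters for which a trapping domain exists.

\begin{theorem}
There are positive numerical constants $b_0,c_0,C_0$ with the following properties.
\begin{enumerate}
\item[(a)] For $b\ge b_0$ a trapping domain exists if $S\ge C_0\,b^{5/2}e^{mb}$. For $0<b\le b_0$ one
exists if $S\ge C_0\,b_0^{5/2}e^{mb_0}$.
\item[(b)] For $b\ge b_0$ no trapping domain exists if $S\le c_0\,b^{5/2}e^{mb}$.
\end{enumerate}
Consequently, as $s\to\infty$,
\begin{equation}
\sigma(s)=\frac{\pi}{m_1^2}\left[\ln\frac{s}{s_0}-\frac52\ln\ln\frac{s}{s_0}+O(1)\right]^2 .
\label{main}
\end{equation}
\end{theorem}

Equation \ref{main} follows from (a) and (b) on solving $b^{5/2}e^{mb}={\rm const}\times S$ for $b$.
The gain over the geometric estimate has a simple origin. Equation \ref{trap} involves only the
product of the two fields. Up to powers of $b$, this product is $se^{-mb}$ along the whole segment
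joining the partons, even where one factor is very small. A long narrow surface can exploit this.

Below, $c$ and $C$ denote positive numerical constants that may change from line to line. We use the
maximum principle, Harnack's inequality and Hopf's barrier in their standard forms \cite{GT}. They
apply across the brane because $w$ is locally Lipschitz.

\section{Trapped Surface Studies}

Equation \ref{trap} must hold at every point of an unknown boundary. We first reduce it to one
inequality for a trial region, which need not itself be trapped. We then choose the trial region.

\subsection{A Criterion for Trapping}

\begin{criterion}
There is a numerical constant $\Lambda$ with the following property. Let $U$ be a bounded open box
with closure in $|\xi|<1$ that contains $X_1\ne X_2$. A trapping domain exists if
\begin{equation}
S\,g_U(X_1,X_2)>\Lambda\int_U w\,d^3X .
\label{crit}
\end{equation}
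\end{criterion}

The motivation is Hadamard's variational formula, by which equality in equation \ref{trap} is the
condition for $S\,g_\Omega(X_1,X_2)-\int_\Omega w$ to be stationary. Shape functionals leading to a
product of two gradients are studied in ref.~\cite{BMMTV}, and Step 2 below adapts the nondegeneracy
idea of Alt and Caffarelli \cite{AC}. We optimize over finitely many shapes, so no free boundary
regularity theory is needed.

\paragraph{Step 1: removing cubes.}
Let $Q(P,r)$ be the closed cube with center $P$ and half-side $r$. For $h>0$, let $\mathcal P$ be the
set of $P\in h\mathbb Z^3$ for which $Q(P,h)$ meets $U$. Take $h$ much smaller than $b$ and than
$\inf_U z$, and small enough that equation \ref{crit} still holds with the integral replaced by
$h^3\sum_{\mathcal P}w(P)$.

Call $P\in\mathcal P$ \emph{removable} if $Q(P,3h)$ contains neither source. For a set $I$ of
removable points let $U_I=U\setminus\bigcup_{P\in I}Q(P,h)$. Choose $I$ to maximize
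\begin{equation}
S\,g_{U_I}(X_1,X_2)+\Lambda h^3\sum_{P\in I}w(P),
\end{equation}
and put $V=U_I$. Comparison with the empty set gives $g_V(X_1,X_2)>0$. Hence some path in $V$ joins
the two sources. We call a removable point \emph{active} if it is not in $I$.

\paragraph{Step 2: the fields at an active point.}
Let $P$ be active and let $V'=V\setminus Q(P,h)$. Maximality gives
\begin{equation}
S\,[g_V(X_1,X_2)-g_{V'}(X_1,X_2)]\ge\Lambda h^3w(P).
\label{loss}
\end{equation}
Define
\[
f_i=g_V(\cdot,X_i),\qquad d_i=f_i-g_{V'}(\cdot,X_i),\qquad a_i(P)=\sup_{Q(P,2h)}f_i ,
\]
and write $B(f,\tilde f)=\int w\,\nabla f\cdot\nabla\tilde f$. The poles cancel in $d_i$, so
$d_i\in H^1_0(V)$ and $Ld_i=0$ in $V'$. Thus $B(d_1,g_{V'}(\cdot,X_2))=0$, and the bracket in
equation \ref{loss} is
\[
d_1(X_2)=B(d_1,f_2)=B(d_1,d_2).
\]

Take a cutoff $\chi$ that equals one near $Q(P,h)$, is supported in $Q(P,2h)$, and has
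$|\nabla\chi|\le C/h$. Then $\chi f_i-d_i\in H^1_0(V')$, and Dirichlet's principle gives
\[
B(d_i,d_i)\le B(\chi f_i,\chi f_i)=\int w f_i^2|\nabla\chi|^2\le C\,h\,w(P)\,a_i(P)^2 .
\]
The equality uses $B(f_i,\chi^2f_i)=0$. The Cauchy-Schwarz inequality and equation \ref{loss} now
give
\begin{equation}
S\,a_1(P)\,a_2(P)\ge c\,\Lambda h^2\qquad\text{for every active }P.
\label{nondeg}
\end{equation}

\paragraph{Step 3: a smooth domain.}
The cubes $Q(P,10h)$ with $P$ active cover $V$. To see this, consider the lattice point nearest to a
given point of $V$. Either it is active, or the given point lies in one of the cubes $Q(X_i,4h)$.
In the second case we use the path from Step 1, which crosses $\partial Q(X_i,5h)$. The lattice
point $P$ nearest to the crossing is active, and $Q(X_i,4h)\subset Q(P,10h)$.

Let $A$ be the set of lattice points in these cubes and in their mirror images under $\xi\to-\xi$.
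Fix a smooth even function $\beta$ supported in $[-1,1]$, which on $[0,1]$ is nonincreasing and obeys
$\beta(\tau)+\beta(1-\tau)=1$. Set
\[
F(X)=\sum_{P\in A}\ \prod_{j=1}^3\beta\!\left(\frac{X^j-P^j}{h}\right).
\]
After translation and rescaling by $h$, the restriction of $F$ to a block of $5^3$ lattice cells
belongs to a fixed finite list of smooth functions. By Sard's theorem we can fix, once and for all,
a number $t\in(0,1)$ that is a regular value of each of them.

Let $\Omega=\{F>t\}$. This set is smooth and symmetric. It contains $V$, because $F=1$ on $Q(P,10h)$
for active $P$. Within a lattice cell $F$ is monotone along every coordinate line. By changing one
coordinate at a time, any point of $\Omega$ can therefore be joined to a vertex of its cell without
decreasing $F$. That vertex lies in $A$. It is in turn joined within $\{F=1\}$ to an active point,
or to the mirror image of one, by a segment of length at most $Ch$.

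Since the list of local shapes is finite, compactness makes these statements uniform. Every
$Y\in\partial\Omega$ has an interior tangent ball of radius $ch$. The center of this ball is joined
to an active point $P$, or to its mirror image, by a path in $\Omega$ that has length at most $Ch$
and stays at distance at least $ch$ from $\partial\Omega$.

\paragraph{Step 4: the boundary gradients.}
The Green functions $g_i$ of $\Omega$ are even in $\xi$, so we may assume that the path ends at $P$.
Since $V\subset\Omega$ we have $g_i\ge f_i$. Harnack's inequality in the source-free cube $Q(P,3h)$
gives $g_i\ge c\,a_i(P)$ on $Q(P,2h)$.

Apply Hopf's barrier in a bounded number of overlapping balls along the path, and finally in the
tangent ball. This gives
\[
|\nabla g_i(Y)|\ge c\,a_i(P)/h,\qquad i=1,2 .
\]
The barrier comparison needs only $g_i\ge0$ and $Lg_i\ge0$, so the path may pass a source. The
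constants are numerical, because at scale $h$ the operator $-w^{-1}L$ is the Laplacian plus a drift
of size $h|\nabla\ln w|\le1$.

With equation \ref{nondeg} we obtain $S|\nabla g_1||\nabla g_2|\ge c\Lambda$ on $\partial\Omega$,
where $c$ does not depend on $\Lambda$. Choosing $\Lambda>1/c$ proves the criterion. \qed

\subsection{Trapping at Large Impact Parameter}

To prove part (a) we use the box
\begin{equation}
U=\{-1<x<b+1,\quad |y|<\sqrt b,\quad z>\epsilon\},\qquad \epsilon=b^{-1/4}.
\label{box}
\end{equation}
Its weighted volume is $\int_Uw=2(b+2)\sqrt b\,(\epsilon^{-2}-1)\le Cb^2$.

Let $\mu_n^2$ and $\varphi_n(y,\xi)$ be the Dirichlet eigenvalues and normalized eigenfunctions of
$w^{-1}L$ on a slice of $U$ at fixed $x$. Both sources have $y=\xi=0$, so separation of variables
gives a sum of nonnegative terms:
\begin{equation}
g_U(X_1,X_2)=\sum_n\varphi_n(0,0)^2\,\frac{\sinh^2\mu_n}{\mu_n\sinh[\mu_n(b+2)]}.
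\label{modes}
\end{equation}
We keep only the first. It has
\[
\varphi_1=b^{-1/4}\cos\!\left(\frac{\pi y}{2\sqrt b}\right)\psi_\epsilon(z),
\qquad \mu_1^2=m_\epsilon^2+\frac{\pi^2}{4b},
\]
where $\psi_\epsilon$ is the positive normalized ground state on $z>\epsilon$ and $m_\epsilon^2\ge m^2$
is its eigenvalue.

The trial function $\psi-\psi(\epsilon)$ on $z>\epsilon$ has Dirichlet integral at most $m^2$. Its
squared norm is at least
\[
1-\int_{z<\epsilon}w\psi^2\,d\xi-2\psi(\epsilon)\int w\psi\,d\xi\ \ge\ 1-C\epsilon^4 .
\]
For large $b$ it follows that $m_\epsilon^2\le m^2+C\epsilon^4$, and so $\mu_1\le m+C/b$.

Now extend $\psi_\epsilon$ by zero and expand it in the $\psi_n$. Since $m_\epsilon\to m<m_2$, the
Dirichlet integral of $\psi_\epsilon-\psi$ tends to zero. Any $f$ that vanishes at $z=0$ obeys
$f(1)^2\le\frac14\int_0^1wf'^2dz$, so $\psi_\epsilon(1)\to\psi(1)=1$. For $b\ge b_0$, with $b_0\ge60$
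sufficiently large, we conclude that
\begin{equation}
g_U(X_1,X_2)\ge c\,b^{-1/2}e^{-mb}.
\end{equation}
Equation \ref{crit} therefore holds when $S\ge C_0b^{5/2}e^{mb}$.

For $b<b_0$ we keep the slice used at $b_0$ and shorten the box. This lowers its volume and raises
every term of equation \ref{modes}. Part (a) is proved. \qed

\section{Exclusion of Larger Impact Parameters}

We now prove part (b). Let $\Omega$ be any trapping domain, with $b\ge60$. A large boundary requires
a large gravitational flux, while a small boundary makes the fields decay quickly. We show that the
two effects together force $S\ge c\,b^{5/2}e^{mb}$.

For each $(x,y)$ in the projection of $\Omega$, let $\zeta(x,y)$ be the infimum of $z$ over the points
of $\Omega$ with these coordinates. Define
\begin{equation}
p(x)=\int\zeta(x,y)^{-3}\,dy,\qquad
\Pi=\max_{[a,a+1]\subset J}\int_a^{a+1}p(x)\,dx,\qquad J=[b/3,\,2b/3],
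\end{equation}
where $y$ runs over the projection. Since $\Omega$ is connected and has compact closure in $z>0$, we
have $0<\Pi<\infty$. From now on $a$ is a point where the maximum is attained. We also use the slice
integrals
\[
M_i(x)=\int w\,g_i\,dy\,d\xi,\qquad N_i(x)^2=\int w\,g_i^2\,dy\,d\xi .
\]
Put $x_1=x$, $x_2=b-x$ and $n_i=e^{mx_i}N_i$.

\paragraph{Step 1: bounds that hold for every domain.}
By the maximum principle $g_i$ is at most the Green function of the whole space,
\[
\bar g_i=\frac1{2\pi}\sum_n\psi_n(z)K_0(m_nr_i),\qquad r_i^2=x_i^2+y^2 .
\]
The Bessel estimates $|J_2(\tau)|\le\tau^2/8$ and $|J_2(m_n)|\ge c\,m_n^{-1/2}$ give
$|\psi_n|\le Cm_n^{5/2}z^4$. Summing the series, we find $\bar g_i\le Cz^4r_i^{-1/2}e^{-mr_i}$ for
$r_i\ge1$.

For $b/4\le x\le3b/4$ we have $r_i-x_i\ge c\min(y^2/b,|y|)$. Integration over a slice then gives
\[
\int w\,\bar g_i^{\,2}\le C\,b^{-1/2}e^{-2mx_i},\qquad
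\int w\,\bar g_i^{\,2/3}\le C\,b^{1/6}e^{-2mx_i/3}.
\]
The second integral converges at $z=0$ because $wz^{8/3}=z^{-1/3}$. Since
$g_i\le(g_i\bar g_i)^{1/2}$, H\"older's inequality gives
$M_i\le N_i^{1/2}(\int w\bar g_i^{\,2/3})^{3/4}$. In this range of $x$ we therefore have
\begin{equation}
b^{1/4}n_i\le C,\qquad M_i\le C\,e^{-mx_i}\,(b^{1/4}n_i)^{1/2}.
\label{apriori}
\end{equation}

\paragraph{Step 2: a small boundary raises the graviton mass.}
Fix a nonempty slice of $\Omega$ at constant $x$. Let $f(y,\xi)$ be even in $\xi$ and vanish outside
the slice. We claim that
\begin{equation}
D\equiv\int w\left[(\partial_yf)^2+(\partial_\xi f)^2-m^2f^2\right]\ \ge\ c\,p^{-4/5}\int wf^2 .
\label{gap}
\end{equation}
We use the inequality $\sup\alpha^2\le\|\alpha\|\,\|\alpha'\|$ for functions on the line, with $L^2$
norms.

Suppose first that $p\le1$. The projection of the slice on the $y$ axis has measure at most $p$, so
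$\int wf^2\le p^2\int w(\partial_yf)^2$. The last two terms of $D$ have a nonnegative sum, and
equation \ref{gap} follows.

For $p>1$ write $f=\alpha(y)\psi+f_\perp$, with $f_\perp$ orthogonal to $\psi$ at each $y$. Then
\[
D\ge\|\alpha'\|^2+\left(1-\frac{m^2}{m_2^2}\right)\int w(\partial_\xi f_\perp)^2 .
\]
The last integral is at least $m_2^2\int wf_\perp^2$. It is also at least $c\int\zeta^4\alpha^2dy$,
because $f_\perp=-\alpha\psi$ for $z<\zeta$ and $\int_0^\zeta w\psi'^2dz\ge c\,\zeta^4$. Hence
\[
\|\alpha'\|^2+\int\zeta^4\alpha^2\,dy+\int wf_\perp^2\le C D .
\]
The function $\alpha$ vanishes outside the projection. The part of the projection where
$\zeta<p^{-1/5}$ has measure at most $p^{2/5}$. Treating this part separately gives
\[
\|\alpha\|^2\le p^{2/5}\|\alpha\|\,\|\alpha'\|+p^{4/5}\int\zeta^4\alpha^2\,dy .
\]
Thus $\|\alpha\|^2\le Cp^{4/5}D$. Since $\int wf^2=\|\alpha\|^2+\int wf_\perp^2$, this proves
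equation \ref{gap}.

\paragraph{Step 3: decay between the partons.}
Here we use Carleman's differential inequality method \cite{Carleman}. Let $x_+$ be the supremum of
$x$ on $\Omega$. For $0<x<x_+$ we have $N_1>0$, and Green's identity gives
\[
-N_1N_1'=\int_{x'>x}w|\nabla g_1|^2\,d^3X' .
\]
Differentiate this identity. Using $N_1'^2\le\int w(\partial_xg_1)^2dy\,d\xi$ and equation \ref{gap},
we get $N_1''\ge(m^2+cp^{-4/5})N_1$ almost everywhere. Equivalently,
\[
(e^{-2mx}n_1')'\ge c\,p^{-4/5}e^{-2mx}n_1 .
\]
We have $N_1'\le0$, and $N_1\to0$ at $x_+$. Integrating up to $x_+$ therefore yields
\[
-n_1'(x)\ge c\int_x^{x_+}e^{-2m(x'-x)}\,p(x')^{-4/5}\,n_1(x')\,dx' .
\]
In particular $n_1$ decreases. By Jensen's inequality, the integral of $p^{-4/5}$ over a unit
interval in $J$ is at least $\Pi^{-4/5}$. So $-n_1'(x)\ge c\,\Pi^{-4/5}n_1(x+1)$ when
$[x,x+1]\subset J$. One more integration gives
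\begin{equation}
n_1(x)\ge q\,n_1(x+2)\quad\text{for }[x,x+2]\subset J,\qquad q=1+c\,\Pi^{-4/5}.
\label{decay}
\end{equation}
The same argument applies to $n_2$ with the direction of $x$ reversed.

Let $k_1$ be the number of consecutive intervals of length two that fit in $J$ to the left of $a-1$.
Let $k_2$ be the number that fit to the right of $a+2$. Then $k_1+k_2\ge b/6-7/2\ge b/12$.
Equations \ref{apriori} and \ref{decay} give
\begin{equation}
M_i(x)\le C\,e^{-mx_i}q^{-k_i/2}\qquad\text{for }a-1\le x\le a+2 .
\label{Mbound}
\end{equation}

\paragraph{Step 4: the flux through the boundary.}
Take a smooth $\eta(x)\ge0$ that equals one on $[a,a+1]$, is supported in $[a-1,a+2]$, and has
$|\eta''|\le C$. It vanishes at both sources, so Green's identity gives
\[
\int_{\partial\Omega}w\,\eta\,|\nabla g_i|\,dA=\int\eta''M_i\,dx ,
\]
where $dA$ is flat area. Each point $(x,y,1-\zeta(x,y))$ lies on $\partial\Omega$, and projection does
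not increase area. Hence $\Pi\le\int_{\partial\Omega}w\eta\,dA$. We now use the trapping condition,
the Cauchy-Schwarz inequality and equation \ref{Mbound}, in that order:
\begin{equation}
\Pi^2\le S\left(\int_{\partial\Omega}w\eta\sqrt{|\nabla g_1||\nabla g_2|}\,dA\right)^2
\le S\prod_{i=1}^2\int\eta''M_i\,dx\le C\,S\,e^{-mb}\,q^{-b/24}.
\label{flux}
\end{equation}
Since $b\ge60$, Bernoulli's inequality gives $q^{b/60}\ge c\,b\,\Pi^{-4/5}$. Raising this to the power
$5/2$ gives $q^{b/24}\ge c\,b^{5/2}\Pi^{-2}$. The unknown $\Pi$ then cancels from equation
\ref{flux}, leaving $S\ge c\,b^{5/2}e^{mb}$. Part (b) is proved. \qed

\section{Conclusions}

Equation \ref{main} fixes the two leading terms of the trapped surface cross-section on the TeV brane
in terms of the first graviton mass. It raises the coefficient in equation \ref{gamma} from the
estimates $\frac14$ and $\frac12$ to a proved value of one.

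This value can be compared with unitarity. For a local theory with a mass gap, Martin \cite{Martin}
showed that $\sigma_{\rm inel}\le(\pi/t)[\ln^2s+O(\ln s)]$ on a set of energies of asymptotic density
one. Here $t$ is any positive value below the nearest $t$-channel singularity, and the absorptive part
is assumed continuous in $s$. If that singularity is at $m_1^2$, the bound is $\gamma\le1$, and
trapped surfaces alone attain it. This comparison ignores the massless graviton and any radion
lighter than $m_1$. The proof of the theorem does not use it.

The result has three limitations.
\begin{itemize}
\item It is classical and asymptotic, and we have not evaluated the $O(1)$ term. For $m_1=5$ TeV and
$\kappa=0.1$ the scale $\sqrt{s_0}$ is about 260 TeV. The result therefore leaves the LHC limits
\cite{LHC} unchanged, as well as the flat space values of ref.~\cite{YR}.

\item Part (b) concerns surfaces on the incoming wavefronts that avoid the Planck brane. Surfaces on
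later slices could add to the cross-section.

\item Inferring an event horizon from a trapped surface requires cosmic censorship and the null energy
condition. The idealized TeV brane has negative tension and violates the latter for rays that cross
it. Reading $\sigma$ as a lower bound on black hole production is thus an assumption here, as it is in
ref.~\cite{KN}.
\end{itemize}

The lower bound $\gamma\ge1$ does not depend on the negative tension brane. Replace the $\xi$ interval
by $\mathbb R^n$ with a smooth metric and warp factor, as in the AdS soliton, which obeys the null
energy condition. Let $L$ be the corresponding shock wave operator, let $m^2>0$ be the bottom of the
spin two spectrum, and put both partons at the same internal point. On a fixed compact range of the
internal coordinates $L$ is uniformly elliptic. The proof of the criterion then applies in
$n+2$ transverse dimensions, without the mirror images, and $\Lambda$ depends only on that range.
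Given $\delta>0$, choose a fixed slice large enough that $\mu_1<m+\delta$. Equation \ref{modes} gives
$g_U(X_1,X_2)\ge c_\delta e^{-(m+\delta)b}$, while the volume grows only linearly in $b$. Hence
$\liminf_{s\to\infty}\sigma/\ln^2s\ge\pi/m^2$ in these geometries as well.

\end{document}
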